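\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CO}{\mathcal{O}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\spec}{Spec}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title[$F$-split and $F$-regular Quotient Pairs]{$F$-split and $F$-regular Quotient Pairs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a smooth diagonalizable group act effectively on a normal variety $X$ in positive characteristic, with quotient log pair $(Y,\Delta)$. Achinger, Ilten and S\"u\ss{} proved that $X$ is $F$-split ($F$-regular) exactly when $(Y,\Delta)$ is. We give a short, elementary proof, which compares a single inequality between orders of vanishing on $X$ and on $Y$. We also observe that the statement fails for the group scheme $\mu_p$.
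\end{abstract}

\maketitle

\section{Introduction}
Fix an algebraically closed field $k$ of characteristic $p>0$. Following Mehta and Ramanathan \cite{MR}, a $k$-variety $X$ is called \emph{$F$-split} if Frobenius makes $\CO_X$ a direct summand of $F_*\CO_X$. Asking for splittings of iterates of Frobenius along every effective divisor leads to (global) \emph{$F$-regularity} \cite{Smith}. Both properties also make sense for log pairs \cite{SS}; see Definition \ref{defn:frob}.

When a group acts on $X$, one would like to read these properties off a quotient. Watanabe did so for normal graded rings \cite{Watanabe}, and Smith showed that toric varieties are $F$-regular \cite{Smith}. Schwede and Tucker compared splittings along finite covers \cite{ST}, and Hashimoto studied $F$-regularity along almost principal bundles \cite[\S 13]{Hashimoto}. The general result for diagonalizable groups is due to Achinger, Ilten and S\"u\ss{} \cite{AIS}, and the purpose of this article is to give a simpler proof of it.

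Let $H$ be a diagonalizable group whose character group has no $p$-torsion, acting effectively on a normal variety $X$. Write $X^\circ$ for the locus where the stabilizers are finite. Suppose that $X^\circ$ is covered by $H$-stable affine open sets, so that there is a geometric quotient $\pi:X^\circ\to Y$, possibly non-separated. For a prime divisor $P\subset Y$, let $\mu(P)$ be the order of the stabilizer group scheme at a generic point of $\pi^{-1}(P)$, and put
\[
\Delta=\sum_P\Bigl(1-\frac1{\mu(P)}\Bigr)P.
\]

\begin{mainthm}[Theorem \ref{thm:main}]
In this situation, $F$-splitting of $X$ is equivalent to $F$-splitting of $(Y,\Delta)$, and $F$-regularity of $X$ is equivalent to $F$-regularity of $(Y,\Delta)$.
\end{mainthm}

These are exactly the hypotheses of \cite[Theorem 4.1]{AIS}.\footnote{Statement numbers in \cite{AIS} refer to the arXiv version.} In particular, $H$ may be disconnected and $\mu(P)$ may be divisible by $p$. The condition on $p$-torsion is imposed at the start of \cite[\S 4]{AIS}, and Remark 4.9 there leaves open whether it is needed. Example \ref{ex:torsion} shows that it is.

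The idea of the proof is as follows. View a splitting of the $q$-th power map as an operator on rational functions. It is regular if and only if every function that it sends to $1$ has order at most $q-1$ along every prime divisor. For a splitting $\tau$ of the pair $(Y,\Delta)$, the corresponding condition is
\[
\tau(a)=1\quad\Longrightarrow\quad \mu(P)\,\nu_P(a)\leq q-1 .
\]
But $\mu(P)\nu_P(a)$ is the order of $a$ along a divisor of $X$ over $P$. So on invariant functions, the conditions for $X$ and for $(Y,\Delta)$ are the same. For an invariant splitting $\sigma$ of $X$ there is nothing more to check, because $f\mapsto f/\sigma(f)^q$ turns semi-invariant functions into invariant ones.

The proof in \cite{AIS} first presents $X^\circ$ by $\QQ$-divisors on $Y$ in the manner of Altmann and Hausen \cite{AH}, using the \'etale slice theorem and an auxiliary variety with a torus action. It then computes the weight spaces of $\operatorname{Hom}(F^e_*\CO_X,\CO_X)$ by a calculation with nested floors and ceilings. It treats $X\setminus X^\circ$ using \cite{HS}, and obtains $F$-regularity from the criterion \cite[Theorem 3.9]{SS}. We need none of these steps, and quote only the classical facts on quotients that enter the definition of $(Y,\Delta)$. The longer route also describes the maps of nonzero weight, which \cite{AIS} uses for diagonal splittings; we do not treat those.

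Several of our ingredients have precedents. The extension in Lemma \ref{lemma:extend} is the weight zero case of \cite[Lemma 4.2]{AIS}, and Lemma \ref{lemma:orders} is a substitute for \cite[Proposition 2.8 and Lemma 2.9]{AIS}. Lemma \ref{lemma:test} is a variant of \cite[Lemma 3.4]{AIS}. Its formulation through functions sent to $1$ comes from a formula of Cascini, Musta\c{t}\u{a} and Schwede for log discrepancies, recorded and developed by Canton \cite{Canton}. Isolating one homogeneous component of a function by taking $q$ large is the familiar argument for the $F$-regularity of toric varieties. Our contribution is to combine these so that no presentation of $X$ is required. All four lemmas and propositions below are proved in full.

In \S\ref{sec:actions} we fix notation and compare orders of vanishing on $X$ and $Y$. The test for splittings is in \S\ref{sec:frob}. The main theorem is proved in \S\ref{sec:main}, which ends with the example for $\mu_p$.

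\section{Diagonalizable Group Actions}\label{sec:actions}
\subsection{Basic setup}\label{ss:setup}
Let $H$, $X$ and $X^\circ$ be as in the introduction, and let $M$ be the character group of $H$. As $M$ has no $p$-torsion, $H=T\times G$ with $T$ a torus and $G$ finite of order prime to $p$. Thus $H$ is reduced, and we identify it with its group of $k$-points. Stabilizers and effectiveness are nevertheless meant scheme-theoretically. A \emph{chart} is a nonempty $H$-stable affine open set $\spec A\subset X^\circ$; its coordinate ring is graded, $A=\bigoplus_{u\in M}A_u$.

We recall the classical facts behind the definition of $(Y,\Delta)$; see \cite{Sumihiro} and \cite[Chapter 1, \S 2 and Appendix 1C]{GIT}. The set $X^\circ$ is open and dense. The schemes $\spec A_0$ glue to a normal integral $k$-scheme $Y$ of finite type, with $k(Y)=k(X)^H$. The fibers of $\pi:X^\circ\to Y$ are the orbits, and $\pi$ sends $H$-stable closed sets to closed sets.

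All fibers of $\pi$ have dimension $\dim H$. By counting dimensions, the $T$-stable prime divisors of $X^\circ$ are therefore the components of the sets $\pi^{-1}(P)$, for $P\subset Y$ a prime divisor, and $H$ permutes the components of $\pi^{-1}(P)$ transitively. We say that their closures in $X$ \emph{lie over} $P$. Let $B$ be the sum of the prime divisors contained in $X\setminus X^\circ$. Then \emph{a prime divisor of $X$ is $T$-stable if and only if it lies over some $P$ or is a component of $B$.}

We write $\nu_P$ for the order of vanishing along a prime divisor $P$, and $E_P$ for the coefficient of $P$ in a divisor $E$. For a divisor $E$ on $Y$, set
\[
\pi^*E=\sum_P\ \sum_{D\text{ over }P}\mu(P)E_P\cdot D .
\]

\subsection{Semi-invariant functions}
Let $K=k(X)$, let $K_u\subset K$ be the space of semi-invariants of weight $u\in M$, and put
\[
R=\bigoplus_{u\in M}K_u\subset K,\qquad\text{so that } K_0=k(Y).
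\]
Elements of the $K_u$ are called \emph{homogeneous}. By linear independence of characters, an $H$-stable subspace of $R$ is graded, and a $T$-stable subspace is spanned by $T$-semi-invariants. Since $T$ is connected, every component of the divisor of a nonzero homogeneous function is $T$-stable.

Let $\spec A$ be a chart. The weights of $A$ generate $M$ because the action is effective, so every $K_u$ is nonzero. If $f$ is homogeneous, its ideal of denominators $\{g\in A\mid gf\in A\}$ is $H$-stable, hence graded. So $R$ is the localization of $A$ at its nonzero homogeneous elements, and $K$ is the fraction field of $R$.

\begin{lemma}\label{lemma:orders}
Let $D\subset X$ be a prime divisor.
\begin{enumerate}[(a)]
\item If $D$ lies over $P$, then $\nu_D(a)=\mu(P)\nu_P(a)$ for all $a\in K_0^*$.
\item If $D$ is a component of $B$, then $\nu_D(a)=0$ for all $T$-invariant $a\in K^*$.
\end{enumerate}
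\end{lemma}
\begin{proof}
(a) As $\CO_{X,D}$ dominates $\CO_{Y,P}$, we have $\nu_D|_{K_0}=m\nu_P$ for some $m\geq1$. Hence there is a well-defined homomorphism
\[
\alpha:M\to\ZZ/m\ZZ,\qquad \alpha(u)=\nu_D(f)\quad\text{for any } 0\neq f\in K_u .
\]
Choose a chart $\spec A$ meeting $D$. The radical ideal of $\pi^{-1}(P)$ in $A$ is graded and generates the maximal ideal of $\CO_{X,D}$. It thus contains a homogeneous element of order $1$ along $D$, so $\alpha$ is surjective.

The stabilizer of the generic point $\eta$ of $D$ is cut out by the equations $(\chi^u-1)f(\eta)=0$ for $u\in M$ and $f\in A_u$, where $\chi^u$ denotes $u$ as a function on $H$. Its character group is therefore $M/N$, where $N$ is generated by the weights of the homogeneous $f\in A$ with $\nu_D(f)=0$. Clearly $N\subset\ker\alpha$. If $\alpha(u)=0$, then some $f\in K_u$ has $\nu_D(f)=0$. Its ideal of denominators contains a homogeneous $g$ with $\nu_D(g)=0$, and the weights of $g$ and $gf$ lie in $N$, so $u\in N$. Hence $\mu(P)=|M/N|=|M/\ker\alpha|=m$.

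(b) Suppose $m=\nu_D(a)\neq0$. For $0\neq f\in K_u$, the function $f^ma^{-\nu_D(f)}$ is a $T$-semi-invariant of weight $mu|_T$ with order $0$ along $D$. It is defined and nonzero at a general point $x\in D$, so any $t\in T$ fixing $x$ has $u(t)^m=1$. Applying this to finitely many generators $u$ of $M$ gives $t^m=1$. Thus $x$ has finite stabilizer, contradicting $x\notin X^\circ$.
\end{proof}

\section{Preliminaries on Splittings}\label{sec:frob}
From now on $q=p^e$ with $e\geq1$. Let $Z$ be a normal integral $k$-scheme of finite type, not necessarily separated.

\begin{defn}\label{defn:frob}
A \emph{$q$-splitting} of the field $k(Z)$ is an additive map $\sigma:k(Z)\to k(Z)$ with $\sigma(1)=1$ and $\sigma(g^qf)=g\sigma(f)$ for all $f,g$. Given an effective $\QQ$-divisor $C$, we call $\sigma$ a \emph{$q$-splitting of $Z$ along $C$} if it maps $\CO_Z(\lceil C\rceil)$ into $\CO_Z$. For an effective $\QQ$-divisor $\Gamma$, the pair $(Z,\Gamma)$ is
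\begin{enumerate}[(1)]
\item \emph{$F$-split} if $Z$ has a $p$-splitting along $(p-1)\Gamma$;
\item \emph{$F$-regular} if for every effective divisor $E$ there is some $q$ for which $Z$ has a $q$-splitting along $(q-1)\Gamma+E$.
\end{enumerate}
For $Z$ itself, take $\Gamma=0$.
\end{defn}

By passing to the generic point, a $q$-splitting along $C$ is the same as a splitting of $\CO_Z\to F^e_*\CO_Z(\lceil C\rceil)$. So this agrees with \cite[Definition 3.1]{AIS}.

\begin{lemma}\label{lemma:test}
A $q$-splitting $\sigma$ of $k(Z)$ is a $q$-splitting of $Z$ along $C$ if and only if
\[
\sigma(f)=1\quad\Longrightarrow\quad \nu_P(f)+C_P\leq q-1\ \text{ for all prime divisors }P\subset Z.
\]
\end{lemma}
\begin{proof}
Neither condition changes if $C$ is rounded up, so let $C$ be integral. Suppose $\sigma(f)=1$ and $\nu_P(f)+C_P\geq q$, and let $t$ be a uniformizer at $P$. Then $f/t^q$ is a section of $\CO_Z(C)$ near the generic point of $P$, and its image $1/t$ has a pole there. Conversely, suppose that $f$ is a local section of $\CO_Z(C)$ and $g=\sigma(f)$ is not regular. By normality, $g$ has a pole along some $P$ with $\nu_P(f)\geq -C_P$. Then $\sigma(f/g^q)=1$ and $\nu_P(f/g^q)+C_P\geq q$.
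\end{proof}

\section{Group Actions and Frobenius}\label{sec:main}
We keep the hypotheses and notation of \S\ref{sec:actions}.

\begin{thm}[{\cite[Theorem 4.1]{AIS}}]\label{thm:main}
The variety $X$ is $F$-split exactly when $(Y,\Delta)$ is $F$-split, and it is $F$-regular exactly when $(Y,\Delta)$ is $F$-regular.
\end{thm}

Let $E$ be an effective divisor on $Y$. Since $1-\Delta_P=1/\mu(P)$, Lemma \ref{lemma:test} says that a $q$-splitting $\tau$ of $K_0$ is a $q$-splitting of $Y$ along $(q-1)\Delta+E$ if and only if
\begin{equation}\label{eqn:key}
\tau(a)=1\quad\Longrightarrow\quad \mu(P)\bigl(\nu_P(a)+E_P\bigr)\leq q-1\ \text{ for all }P.
\end{equation}
To compare this with $X$, we first extend $\tau$ to $K$.

\begin{lemma}\label{lemma:extend}
Every $q$-splitting $\tau$ of $K_0$ extends to a $q$-splitting $\sigma$ of $K$ which commutes with $H$ and vanishes on $K_w$ for all $w\notin qM$.
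\end{lemma}
\begin{proof}
Set $\sigma=0$ on $K_w$ for $w\notin qM$. If $w=qu$, then $u$ is unique because $M$ has no $p$-torsion, and we set
\[
\sigma(f)=g\,\tau(f/g^q)\qquad\text{for } f\in K_{qu},\ 0\neq g\in K_u .
\]
Any two choices of $g$ differ by a factor in $K_0^*$, so they give the same value. The identity $\sigma(h^qf)=h\sigma(f)$ holds for homogeneous $f,h$, and by additivity for all $f,h\in R$. Hence $\sigma(f/h^q)=\sigma(f)/h$ extends $\sigma$ from $R$ to a $q$-splitting of $K$. It commutes with $t\in H$, because $\sigma(u(t)^qf)=u(t)\sigma(f)$ and $\sigma(f)\in K_u$ for $f\in K_{qu}$.
\end{proof}

For $\lambda\in k$ we have $\sigma(\lambda f)^q=\lambda\,\sigma(f)^q$. So if $f$ is a semi-invariant of $H$ (or of $T$) with $\sigma(f)\neq0$, then
\begin{equation}\label{eqn:subst}
a=f/\sigma(f)^q\ \text{ is invariant under $H$ (or $T$), and }\ \sigma(a)=1 .
\end{equation}

\begin{prop}\label{prop:transfer}
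Let $E$ be an effective divisor on $Y$.
\begin{enumerate}[(a)]
\item If $X$ has a $q$-splitting along $\pi^*E$, then $Y$ has one along $(q-1)\Delta+E$.
\item If $\tau$ is a $q$-splitting of $Y$ along $(q-1)\Delta+E$, then its extension $\sigma$ is a $q$-splitting of $X$ along $\pi^*E+(q-1)B$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Let $\sigma$ be the given splitting. It preserves the coordinate ring of a chart, hence also its localization $R$. For $a\in K_0$, let $\tau(a)$ be the weight zero component of $\sigma(a)$. Then $\tau$ is a $q$-splitting of $K_0$, and we check \eqref{eqn:key}.

Suppose $\tau(a)=1$, and fix $P$. The elements of $R$ vanishing along every divisor over $P$ form an $H$-stable, hence graded, subspace. It does not contain $1$, so it does not contain $\sigma(a)$. Thus $\nu_D(\sigma(a))\leq0$ for some $D$ over $P$. As $\sigma$ sends $a/\sigma(a)^q$ to $1$, Lemmas \ref{lemma:orders}(a) and \ref{lemma:test} give
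\[
\mu(P)\bigl(\nu_P(a)+E_P\bigr)\leq\nu_D\bigl(a/\sigma(a)^q\bigr)+(\pi^*E)_D\leq q-1 .
\]

(b) Since $X$ is normal, it suffices to check the claim on every chart and at the generic point of every component of $B$.

The sections of $\CO_X(\pi^*E)$ over a chart $\spec A$ lie in $R$, because a nonzero element of $A_0$ clears their poles, and they form an $H$-stable subspace. So it is enough to show that $g=\sigma(f)$ lies in $A$ when $f$ is a homogeneous section and $g\neq0$. The function $g$ is homogeneous, so $\nu_D(g)=0$ for each prime divisor $D$ of the chart that does not lie over any $P$. If $D$ lies over $P$, take $a\in K_0$ as in \eqref{eqn:subst}. By Lemma \ref{lemma:orders}(a) and \eqref{eqn:key},
\[
q\,\nu_D(g)=\nu_D(f)-\nu_D(a)\geq-\mu(P)\bigl(E_P+\nu_P(a)\bigr)>-q .
\]
Hence $\nu_D(g)\geq0$ in both cases, and $g\in A$.

Now let $D$ be a component of $B$. We claim that $q\,\nu_D(\sigma(f))\geq\nu_D(f)$ for all $f\in K$. Multiplying $f$ by a $q$-th power changes both sides equally, so we may take $f\in R$. As $D$ is $T$-stable, $f$ is a sum of $T$-semi-invariants $f_i$ with $\nu_D(f_i)\geq\nu_D(f)$. By \eqref{eqn:subst} and Lemma \ref{lemma:orders}(b), either $\sigma(f_i)=0$ or $q\,\nu_D(\sigma(f_i))=\nu_D(f_i)$. This proves the claim. In particular, $\nu_D(f)\geq-(q-1)$ implies $\nu_D(\sigma(f))\geq0$.
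\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:transfer} with $q=p$ and $E=0$ is the statement on $F$-splitting. Part (a) with $E$ arbitrary shows that $(Y,\Delta)$ is $F$-regular if $X$ is.

Conversely, let $(Y,\Delta)$ be $F$-regular, and let $C$ be an effective divisor on $X$. Choose a chart $\spec A$ and $0\neq b\in A$ with $\div b\geq C$ on the chart. Replacing $b$ by the product of its $G$-translates, we may assume that $b$ is $G$-invariant. Dividing $b$ by one of its nonzero homogeneous components gives a function
\[
c=1+\sum_{u\in S}c_u,\qquad c_u\in K_u,
\]
where $S$ is a finite set of nonzero characters that are trivial on $G$. These are nontrivial on $T$, so $S\cap qM=\emptyset$ for all large $q$.

A prime divisor with positive coefficient in $C-\div c$ either misses the chart or occurs in the divisor of the homogeneous function $b/c$. In both cases it is $T$-stable. Hence
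\[
C-\div c\leq\pi^*E+nB
\]
for some effective divisor $E$ on $Y$ and some $n\geq0$.

Choose a $q$-splitting $\tau$ of $Y$ along $(q-1)\Delta+E$. We can take $q$ as large as we like. Indeed, \eqref{eqn:key} with $a=1$ gives $q>E_P$, so it suffices to increase a coefficient of $E$; and if $Y$ is a point, every $q$ works. So assume $q>n$ and $S\cap qM=\emptyset$, and let $\sigma$ be the extension of $\tau$. Then $\sigma(c)=1$ by Lemma \ref{lemma:extend}. Multiplication by $c$ sends $\CO_X(C)$ into $\CO_X(\pi^*E+(q-1)B)$, which $\sigma$ sends into $\CO_X$ by Proposition \ref{prop:transfer}(b). Thus $f\mapsto\sigma(cf)$ is a $q$-splitting of $X$ along $C$.
\end{proof}

\begin{rem}
The proof also recovers the bijection of \cite[Remark 4.8]{AIS} between $H$-invariant $F$-splittings of $X$ and $F$-splittings of $(Y,\Delta)$. Let $\sigma$ be a $q$-splitting of $X$ commuting with $H$. It preserves $K_0$, so the map $\tau$ in the proof of Proposition \ref{prop:transfer}(a) is its restriction. For $f\in K_w$, the element $\sigma(f)^q$ lies in $K_w$ and is a $q$-th power in $R$, so it vanishes unless $w\in qM$. Hence $\sigma$ is the extension of $\tau$ constructed in Lemma \ref{lemma:extend}.
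\end{rem}

Finally, we show that Theorem \ref{thm:main} becomes false if $M$ is allowed to have $p$-torsion. It is known that $\mu_p$-torsors can worsen singularities: see the discussion of Kummer-type covers in \cite{CR}, and the non-normal curve in \cite[\S 3.1]{Vial}. We only need a normal example of the same kind.

\begin{ex}\label{ex:torsion}
Let $h=1+x^{p+1}+y^{p+1}$, and put
\[
A_0=k[x,y,h^{-1}],\qquad A=A_0[z]/(z^p-h),\qquad X=\spec A .
\]
As $h$ is not a $p$-th power, $X$ is integral. It is a hypersurface of dimension two whose only singular point is $(0,0,1)$, so it is normal. Let $H=\mu_p$ act with weight $1$ on $z$ and weight $0$ on $x$ and $y$. Since $z$ is a unit, all stabilizers are trivial. The quotient pair is therefore $(\spec A_0,0)$, which is $F$-regular because it is open in the affine plane.

However, $X$ is not $F$-split. Applying a $p$-splitting $\sigma$ to the relation $(z-1)^p=x^p\cdot x+y^p\cdot y$ would give
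\[
z-1=x\,\sigma(x)+y\,\sigma(y)\in(x,y)A,
\]
whereas $z-1$ is nonzero in $A/(x,y)A=k[z]/(z-1)^p$. So both equivalences of Theorem \ref{thm:main} fail for $\mu_p$, for every prime $p$.
\end{ex}

\begin{thebibliography}{MFK94}

\bibitem[AIS17]{AIS}
P.~Achinger, N.~Ilten and H.~S\"u\ss,
\emph{$F$-split and $F$-regular varieties with a diagonalizable group action},
J. Algebraic Geom. \textbf{26} (2017), 603--654; arXiv:1503.03116.

\bibitem[AH06]{AH}
K.~Altmann and J.~Hausen,
\emph{Polyhedral divisors and algebraic torus actions},
Math. Ann. \textbf{334} (2006), 557--607.

\bibitem[Can17]{Canton}
E.~Canton,
\emph{Berkovich log discrepancies in positive characteristic},
arXiv:1711.03002.

\bibitem[CR22]{CR}
J.~Carvajal-Rojas,
\emph{Finite torsors over strongly $F$-regular singularities},
\'Epijournal G\'eom. Alg\'ebrique \textbf{6} (2022), Article 1.

\bibitem[Has15]{Hashimoto}
M.~Hashimoto,
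\emph{Equivariant class group. III. Almost principal fiber bundles},
arXiv:1503.02133.

\bibitem[HS10]{HS}
J.~Hausen and H.~S\"u\ss,
\emph{The Cox ring of an algebraic variety with torus action},
Adv. Math. \textbf{225} (2010), 977--1012.

\bibitem[MR85]{MR}
V.~B.~Mehta and A.~Ramanathan,
\emph{Frobenius splitting and cohomology vanishing for Schubert varieties},
Ann. of Math. (2) \textbf{122} (1985), 27--40.

\bibitem[MFK94]{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan,
\emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[SS10]{SS}
K.~Schwede and K.~E.~Smith,
\emph{Globally $F$-regular and log Fano varieties},
Adv. Math. \textbf{224} (2010), 863--894.

\bibitem[ST14]{ST}
K.~Schwede and K.~Tucker,
\emph{On the behavior of test ideals under finite morphisms},
J. Algebraic Geom. \textbf{23} (2014), 399--443.

\bibitem[Smi00]{Smith}
K.~E.~Smith,
\emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties},
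Michigan Math. J. \textbf{48} (2000), 553--572.

\bibitem[Sum74]{Sumihiro}
H.~Sumihiro,
\emph{Equivariant completion},
J. Math. Kyoto Univ. \textbf{14} (1974), 1--28.

\bibitem[Via26]{Vial}
C.~Vial,
\emph{Fundamental group schemes of globally $F$-regular varieties},
arXiv:2607.26785.

\bibitem[Wat91]{Watanabe}
K.-i.~Watanabe,
\emph{$F$-regular and $F$-pure normal graded rings},
J. Pure Appl. Algebra \textbf{71} (1991), 341--350.

\end{thebibliography}
\end{document}
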